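\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dint}{{\rm d}}

\title{Critical Poisson hyperplane cells in hyperbolic space are bounded: a proof by halving a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of B\"uhler, Gusakova and Recke that the zero cell of a Poisson hyperplane tessellation of $\H^d$, $d\ge2$, is almost surely bounded at the critical intensity. The proof is one step of inclusion--exclusion over the subcubes of a cube, combined with the Harris inequality and the convexity of cells. A refinement of the same step shows that the critical zero cell reaches distance $r$ with probability of order $1/r$.
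\end{abstract}

\section{Introduction}

This note is about the cells into which a Poisson process of hyperplanes cuts hyperbolic space $\H^d$, $d\ge2$. We begin with the model. Up to a constant factor, there is exactly one non-zero isometry-invariant Radon measure $\mu$ on the space of hyperplanes. We choose the factor so that the hyperplanes meeting a geodesic segment of length one have measure one. For $\gamma>0$, let $\xi_\gamma$ be a Poisson process with intensity measure $\gamma\mu$. A subset of $\H^d$ is {\bf vacant} if no hyperplane of $\xi_\gamma$ meets it, and the maximal connected vacant sets are the {\bf cells}. The {\bf zero cell} $\C_\gamma$ is the cell of a fixed origin $o$, and the {\bf critical intensity} is
\[
\gamma_c:=\sup\{\gamma>0:\P(\C_\gamma\text{ is unbounded})>0\}.
\]
Our aim is a simple proof of the main theorem of B\"uhler, Gusakova and Recke \cite{BGR}. We recover the known value of $\gamma_c$ along the way.

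\begin{theorem}\label{thm:main}
For every $d\ge2$, the zero cell $\C_{\gamma_c}$ is almost surely bounded. Moreover, $\gamma_c=d-1$.
\end{theorem}

Only the second assertion depends on the normalization of $\mu$. Every cell contains a point of a fixed countable dense set, so by invariance the first assertion implies that almost surely all cells are bounded at $\gamma_c$.

The idea is as follows. In the upper half-space model, consider the probability that some vertical ray from height one down to a small cube in the boundary is vacant. Halve the sides of the cube and apply the union bound to the $2^{d-1}$ pieces. At $\gamma=d-1$, a first moment bound limits the total loss in repeating this step at all scales. But if vacant rays exist, then the Harris inequality lets two pieces be reached at once, and this causes the same positive loss at every scale.

\medskip

{\bf\noindent Historical remarks.} For $d=2$, Theorem~\ref{thm:main} is due to Porret-Blanc \cite{P07}, who used the theory of covering the circle by random arcs \cite{S72}. Other planar proofs appear in \cite{BJST09,TC13}. Godland, Kabluchko and Th\"ale \cite{GKT} found $\gamma_c$ in all dimensions. The critical case for $d\ge3$ was settled in \cite{BGR} by the method of \cite{BLPS99}: one constructs encounter points by inserting hyperplanes, joins them into an invariant forest, and obtains a contradiction from sprinkling and mass transport.

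The earlier argument closest to ours is that of Broman, Jonasson and Tykesson \cite{BJT17}, extended in \cite{B18}, who proved that a scale invariant Poisson process of Euclidean balls covers space at its critical intensity. Hyperplanes are hemispheres over such balls, so their result offers another route to Theorem~\ref{thm:main}, once the intensities are matched and the zero cell is related to the uncovered set. They reveal the balls scale by scale and bound the conditional probability that all surviving cubes are covered in the next step. L\'evy's conditional Borel--Cantelli lemma then forces the number of these cubes to diverge on survival, which contradicts a first moment bound computed from the intensity measure. Recently, Zhou \cite{Z26} obtained an exact criterion for covering a torus by random balls, using an extinction bound for positively associated population recursions.

We share with \cite{BJT17} the cubes, the use of positive association and the first moment bound, of which \eqref{eq:first} below is the analogue. The new step is \eqref{eq:halving}, a single inequality between unconditional probabilities. It takes the place of the exploration and of the almost sure analysis, while convexity takes the place of the integrals against the intensity measure. No conditioning, zero--one law, ergodicity or mass transport is needed. The mechanism behind \eqref{eq:halving} is the one that kills a critical Galton--Watson process \cite{AN72}, and playing branching against growth goes back to Burton and Keane \cite{BK89}. The Harris inequality is also used to produce several rays in \cite[Section~3.1]{BGR}.

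\medskip

{\bf\noindent Organization.} Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:rates}, which is not needed for that proof, derives two sharp estimates by the same method.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n:=d-1\ge1$.

\subsection{The upper half-space model}

We take $\H^d=\R^n\times(0,\infty)$ with the metric $(|\dint u|^2+\dint t^2)/t^2$ and origin $o=(0,1)$; see \cite{Ra19}. The maps $(u,t)\mapsto(au+b,at)$ with $a>0$, $b\in\R^n$ are isometries. Vertical lines are geodesics, and $\{u\}\times[s,1]$ has length $\log(1/s)$. The hyperplanes are the Euclidean hemispheres centered on $\R^n\times\{0\}$ and the vertical half-hyperplanes.

An open convex set contains the geodesic ray from any of its points to any of its ideal limit points. (In the Klein model, this is the usual fact about the segment from an interior point of a convex set to a point of its closure.)

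\subsection{Crofton's formula and the Harris inequality}

The hyperplanes meeting a compact set have finite measure, so every compact set is vacant with positive probability. The hyperplanes through a given point, ordinary or ideal, form a null set. In particular, we may assume that all hyperplanes of $\xi_\gamma$ are hemispheres. Each cell is open, and it is convex because it is an intersection of half-spaces.

The measure of the hyperplanes meeting a geodesic segment depends only on the length of the segment and is additive in it. With our normalization it therefore equals the length. This is Crofton's formula, and it gives
\begin{equation}\label{eq:crofton}
\P(\text{a given geodesic segment of length $\ell$ is vacant})=e^{-\gamma\ell}.
\end{equation}

An event is {\bf decreasing} if it is preserved when hyperplanes are removed. The {\bf Harris inequality} for Poisson processes \cite[Theorem~20.4]{LP17} states that
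\[
\P(E_1\cap\dots\cap E_k)\ge\P(E_1)\cdots\P(E_k)
\]
for decreasing events $E_1,\dots,E_k$.

\section{Vacant rays above a cube}\label{sec:proof}

A {\bf cube of radius $s$} is a translate of $[-s,s]^n$ in $\R^n$.

\begin{definition}
For a cube $Q$ and $h>0$, let $A(Q,h)$ be the event that the vertical ray $\{u\}\times(0,h)$ is vacant for some $u\in Q$. Put $f(s):=\P(A([-s,s]^n,1))$.
\end{definition}

The event $A(Q,h)$ is decreasing.\footnote{It is also measurable. A hemisphere meets $\{u\}\times(0,h)$ for an open set of $u$, and by compactness $A(Q,h)$ fails exactly when finitely many of these sets cover $Q$.} By invariance, it has probability $f(s/h)$ if $Q$ has radius $s$. We also set
\[
T:=[-1,1]^n\times\{1\},\qquad p:=\P(T\text{ is vacant})>0.
\]
The heart of the proof is the following pair of inequalities.

\begin{lemma}[Halving a cube]\label{lem:halving}
For $\gamma>0$ and $0<s\le1$,
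\begin{align}
f(s)&\le p^{-2}s^\gamma,\label{eq:first}\\
f(s)&\le 2^nf(s/2)-p^2s^\gamma f(1/2)^2.\label{eq:halving}
\end{align}
\end{lemma}

To locate $\gamma_c$ we use the next lemma. It is known \cite{GKT}, but we include the standard second moment proof.

\begin{lemma}[Unbounded cells at low intensity]\label{lem:low}
If $\gamma<n$, then $\C_\gamma$ is unbounded with positive probability.
\end{lemma}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=n$. By \eqref{eq:first}, $M:=\sup_{0<s\le1}s^{-n}f(s)$ is finite. Multiplying \eqref{eq:halving} by $s^{-n}$ and taking the supremum gives
\[
M\le M-p^2f(1/2)^2.
\]
Hence $f(1/2)=0$, and so $f(1)\le2^nf(1/2)=0$.

To pass to the zero cell, consider the half-space $W:=\{(u,t)\in\H^d:|u|^2+t^2\le1\}$. The reflection in its boundary fixes $o$, so $\C_\gamma\cap W$ is unbounded with probability at least $\frac12\P(\C_\gamma\text{ is unbounded})$. In that case $\C_\gamma$ has an ideal limit point $u\in[-1,1]^n$. If also $T$ is vacant, then $\C_\gamma$ contains $(u,1)$, and hence the ray $\{u\}\times(0,1)$. The Harris inequality therefore gives
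\begin{equation}\label{eq:link}
\frac p2\,\P(\C_\gamma\text{ is unbounded})\le f(1).
\end{equation}
Thus $\C_\gamma$ is almost surely bounded for $\gamma=n$, and by monotonicity for all $\gamma\ge n$. Lemma~\ref{lem:low} now shows that $\gamma_c=n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:halving}}\label{sec:halving}

Let $Q=[-s,s]^n$. Let $G$ be the event that the two {\bf plates} $Q\times\{1\}$ and $Q\times\{s\}$ are vacant, and $S$ the event that the segment $\{0\}\times[s,1]$ is vacant; see Figure~\ref{fig}. The upper plate is contained in $T$ and the lower one is isometric to $T$. By the Harris inequality and \eqref{eq:crofton},
\[
\P(G)\ge p^2,\qquad \P(S)=s^\gamma.
\]
We make one geometric observation.
\begin{quote}
\emph{On $G$, if one vertical segment joining the plates is vacant, then all of them are.}
\end{quote}
Indeed, the two plates then lie in the same cell, and this cell is convex.

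By the observation, $G\cap A(Q,1)\subset S$. The Harris inequality gives $p^2f(s)\le s^\gamma$, which is \eqref{eq:first}.

Next, split $Q$ into cubes $Q_1,\dots,Q_{2^n}$ of radius $s/2$. The event $A(Q,1)$ is the union of the events $A(Q_i,1)$. Inclusion--exclusion for the first two of them and the union bound for the others give
\[
f(s)\le2^nf(s/2)-\P\big(A(Q_1,1)\cap A(Q_2,1)\big).
\]
By the observation, $Q\times[s,1]$ is vacant on $G\cap S$, so on this event $A(Q_i,s)$ implies $A(Q_i,1)$. Since $\P(A(Q_i,s))=f(1/2)$, the Harris inequality yields
\[
\P\big(A(Q_1,1)\cap A(Q_2,1)\big)\ge\P\big(G\cap S\cap A(Q_1,s)\cap A(Q_2,s)\big)\ge p^2s^\gamma f(1/2)^2.
\]
This proves \eqref{eq:halving}.\qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!15] (-1,1) rectangle (1,3);
\draw (-3,0)--(3,0) node[right]{$\R^n$};
\draw[line width=1.6pt] (-1,3)--(1,3) node[right]{$Q\times\{1\}$};
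\draw[line width=1.6pt] (-1,1)--(1,1) node[right]{$Q\times\{s\}$};
\draw[dashed] (0,1)--(0,3);
\draw[->,thick] (-0.65,1)--(-0.65,0);
\draw[->,thick] (0.35,1)--(0.35,0);
\foreach \x in {-1,0,1} \draw (\x,-0.1)--(\x,0.1);
\node[below] at (-0.5,0) {$Q_1$};
\node[below] at (0.5,0) {$Q_2$};
\end{tikzpicture}
\caption{If the plates and the dashed segment are vacant, then so is the shaded box. Vacant rays below the lower plate then extend up to height one.}\label{fig}
\end{figure}

\subsection{Proof of Lemma~\ref{lem:low}}

Let $\sigma$ be the uniform probability measure on the sphere $\mathbb S^n$ of unit tangent vectors at $o$. Fix $r\ge1$, let $x_v$ be the point at distance $r$ from $o$ in direction $v$, and put $X:=\sigma(\{v:x_v\in\C_\gamma\})$. By \eqref{eq:crofton}, $\E X=e^{-\gamma r}$.

Let $\ell$ be the distance between $x_v$ and $x_w$. Almost every hyperplane meets either none or exactly two of the sides of the triangle $o,x_v,x_w$. So the hyperplanes that meet some side have measure half the perimeter, and
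\[
\P(x_v,x_w\in\C_\gamma)=e^{-\gamma(r+\ell/2)}.
\]
The hyperbolic law of cosines reads $2\sinh(\ell/2)=|v-w|\sinh r$, whence $e^{\ell/2}\ge\max\{1,|v-w|e^r/3\}$. Write $R_\gamma$ for the supremum of the distances from $o$ to points of $\C_\gamma$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:second}
\P(R_\gamma>r)\ge\frac{(\E X)^2}{\E X^2}\ge\bigg(\iint\max\{e^{-r},|v-w|/3\}^{-\gamma}\,\sigma(\dint v)\,\sigma(\dint w)\bigg)^{-1}.
\end{equation}
For $\gamma<n$, the function $|v-w|^{-\gamma}$ is integrable on $\mathbb S^n\times\mathbb S^n$. The right-hand side therefore stays bounded away from zero as $r\to\infty$.\qed

\section{Rates at and near criticality}\label{sec:rates}

The argument above can be made quantitative. We write $a\asymp b$ if $a/b$ lies between two positive constants depending only on $d$.

\begin{proposition}\label{prop:rates}
Let $d\ge2$. Then
\[
\P(R_\gamma=\infty)\asymp\gamma_c-\gamma\quad(0<\gamma<\gamma_c),
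\qquad
\P(R_{\gamma_c}>r)\asymp\frac1r\quad(r\ge1).
\]
\end{proposition}

For estimates of this type in the plane, see Tykesson and Calka \cite{TC13}. The passage to reciprocals at the end of the proof is the classical route to Kolmogorov's estimate for critical branching processes \cite{AN72}. Zhou \cite{Z26} applies it to random coverings, starting from a quadratic recursion obtained in a different way.

\begin{proof}
Let $\gamma\le n$. Then $p$ is bounded below by a positive constant depending only on $d$.

\medskip

{\noindent\em Lower bounds.} Split the integral in \eqref{eq:second} according to the integer $j$ for which the maximum lies in $(e^{-j-1},e^{-j}]$. This bounds it by a constant times $\sum_{0\le j\le r}e^{-(n-\gamma)j}$, and both lower bounds follow.

\medskip

{\noindent\em A sharper recursion.} For $0\le\varepsilon<h$, define $A_\varepsilon(Q,h)$ like $A(Q,h)$, but with $(\varepsilon,h)$ in place of $(0,h)$. Put $f_\varepsilon(s):=\P(A_\varepsilon([-s,s]^n,1))$. Let $\varepsilon<s\le1$, and keep the notation of Section~\ref{sec:halving}. The proof of \eqref{eq:halving} gives
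\[
f_\varepsilon(s)\le2^nf_\varepsilon(s/2)-p^2s^\gamma f_{\varepsilon/s}(1/2)^2.
\]
Let $N$ be the event that no hyperplane of $\xi_\gamma$ has the two plates strictly on opposite sides. Then $G\cap N\subset S$, so $\P(N)\le p^{-2}s^\gamma$ by the Harris inequality. A hemisphere that separates the plates meets every vertical line over $Q$ at a height in $(s,1)$, and at no other height. Hence $N$ and $A_\varepsilon(Q,s)$ depend on disjoint sets of hyperplanes and are independent. Their intersection contains $A_\varepsilon(Q,1)$, so
\[
g(s):=s^{-\gamma}f_\varepsilon(s)\le p^{-2}f_{\varepsilon/s}(1)\le2^np^{-2}f_{\varepsilon/s}(1/2).
\]
With $\kappa:=4^{-n}p^6$, the last two displays show that
\begin{equation}\label{eq:riccati}
g(s)\le p^{-2},\qquad g(s)+\kappa g(s)^2\le2^{n-\gamma}g(s/2)\qquad(\varepsilon<s\le1).
\end{equation}

{\noindent\em Upper bounds.} First take $\varepsilon=0$. The supremum over $s$ in \eqref{eq:riccati} gives $f(1)\le\sup g\le(2^{n-\gamma}-1)/\kappa$. Inequality \eqref{eq:link} was proved for arbitrary $\gamma$, so the first upper bound follows.

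Now take $\gamma=n$ and $\varepsilon=2^{-k}$ with $k\ge1$. Then $g>0$, and \eqref{eq:riccati} gives
\[
\frac1{g(s)}-\frac1{g(s/2)}\ge\frac{\kappa}{1+\kappa g(s)}\ge\frac\kappa2.
\]
Summing over $s=1,\frac12,\dots,2^{-(k-1)}$ yields $f_\varepsilon(1)\le2/(\kappa k)$. If $(u,t)\in W$ has distance $\rho$ from $o$, then $\cosh\rho=(1+|u|^2+t^2)/(2t)\le1/t$. So $\rho>(k+1)\log2$ implies $t<\varepsilon$. If $\C_\gamma$ contains such a point and $T$ is vacant, then $\{u\}\times[t,1]$ is vacant by convexity. As for \eqref{eq:link}, reflection and the Harris inequality now give
\[
\frac p2\,\P\big(R_\gamma>(k+1)\log2\big)\le f_\varepsilon(1)\le\frac2{\kappa k}.
\]
The second upper bound follows by monotonicity in $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN72} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BJST09} I.~Benjamini, J.~Jonasson, O.~Schramm and J.~Tykesson. Visibility to infinity in the hyperbolic plane, despite obstacles. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 6 (2009), 323--342.

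\bibitem{BLPS99} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm. Critical percolation on any nonamenable group has no infinite clusters. \emph{Ann. Probab.} 27 (1999), 1347--1356.

\bibitem{B18} E.~I. Broman. The existence phase transition for scale invariant Poisson random fractal models. arXiv:1803.00258.

\bibitem{BJT17} E.~I. Broman, J.~Jonasson and J.~Tykesson. The existence phase transition for two Poisson random fractal models. \emph{Electron. Commun. Probab.} 22 (2017). arXiv:2004.00393.

\bibitem{BGR} T.~B\"uhler, A.~Gusakova and K.~Recke. Critical Poisson hyperplane percolation in hyperbolic space has no unbounded cells. arXiv:2512.19425 (2025).

\bibitem{BK89} R.~M. Burton and M.~Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.} 121 (1989), 501--505.

\bibitem{GKT} T.~Godland, Z.~Kabluchko and C.~Th\"ale. Beta-star polytopes and hyperbolic stochastic geometry. \emph{Adv. Math.} 404 (2022), 108382.

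\bibitem{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{P07} S.~Porret-Blanc. Sur le caract\`ere born\'e de la cellule de Crofton des mosa\"iques de g\'eod\'esiques dans le plan hyperbolique. \emph{C. R. Acad. Sci. Paris, Ser. I} 344 (2007), 477--481.

\bibitem{Ra19} J.~G. Ratcliffe. \emph{Foundations of Hyperbolic Manifolds}. Third edition, Springer, 2019.

\bibitem{S72} L.~A. Shepp. Covering the circle with random arcs. \emph{Israel J. Math.} 11 (1972), 328--345.

\bibitem{TC13} J.~Tykesson and P.~Calka. Asymptotics of visibility in the hyperbolic plane. \emph{Adv. in Appl. Probab.} 45 (2013), 332--350.

\bibitem{Z26} Y.~Zhou. The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori. arXiv:2609.02156 (2026).

\end{thebibliography}

\end{document}
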